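\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{starthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\chat}{\widehat{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\cals}{\mathcal S}
\newcommand{\calm}{\mathcal M}
\newcommand{\calk}{\mathcal K}
\newcommand{\calp}{\mathcal P}
\newcommand{\calv}{\mathcal V}
\newcommand{\mhat}{\widehat{\mathcal M}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[An Elementary Proof of the Structure Theorem]
{An Elementary Proof of the Structure Theorem for Meromorphic Maps
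with Two Asymptotic Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Jiang and Keen showed that the parameter plane of meromorphic maps
with two asymptotic values, no critical points and an attracting fixed
point of given multiplier consists of two connected full sets and a
punctured annulus. We give a short proof, for every multiplier, using
only classical function theory. We conjugate an explicit self-map of the
disk to the dynamics on round subdisks, and read off the degree of the
resulting parameter map at the single parameter $\pi i$. A formula for
the multiplier of a cycle of period two shows that the two sets are
connected even without the punctures in their closures.
\end{abstract}

\section{Introduction}

A parameter space in complex dynamics can often be understood by
recording where a free singular value sits in a fixed model of an
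attracting basin. Douady and Hubbard proved in this way that the
Mandelbrot set is connected \cite{DH}. Adapting a construction of
Wittner, Goldberg and Keen \cite{GK} treated quadratic rational maps
with an attracting fixed point of given multiplier. There the plane
splits into two copies of the Mandelbrot set and a shift locus, in which
the fixed point attracts both critical values.

Chen, Jiang and Keen \cite{CJK} found the same picture in the
transcendental family
\begin{equation}\label{family}
f_\la(z)=\frac{e^z-e^{-z}}{e^z/\la-e^{-z}/\mu},\qquad
\frac1\la-\frac1\mu=\frac2\rho,\qquad \la\in\CC\setminus\{0,\rho/2\},
\end{equation}
where $0<|\rho|<1$ is fixed. The asymptotic values of $f_\la$ are $\la$
and $\mu$, and the origin is a fixed point with multiplier $\rho$. Let
$\calm_\la$ be the set of parameters for which $\la$ is not attracted to
the origin, and $\calm_\mu$ the set for which $\mu$ is not. (These
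subscripts are only labels.) Let $\cals$ be the \emph{shift locus}, where
both are attracted. The main result of \cite{CJK} is the following.

\begin{starthm}[Main Structure Theorem]
Let $0<|\rho|<1$. Then $\CC\setminus\{0,\rho/2\}$ is the disjoint union
of $\calm_\la$, $\calm_\mu$ and $\cals$, and:
\begin{enumerate}
\item a M\"obius involution exchanges $\calm_\la$ and $\calm_\mu$;
\item $\calm_\la$ and $\calm_\mu$ are connected, and they are full, that
is, each has connected complement;
\item $\cals\cup\{0\}$ is conformally equivalent to an annulus
$\{1<|w|<R\}$ with $R<\infty$, so $\cals$ is an annulus punctured at the
origin;
\item $\rho/2\in\partial\cals$.
\end{enumerate}
\end{starthm}

The proof in \cite{CJK} defines a map $E$ from part of $\cals$ to a model
basin. Injectivity comes from holomorphic motions, a removability theorem
and the vanishing of the area of the Julia set. The inverse is built from
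a direct limit of Riemann surfaces, Teichm\"uller theory and the
measurable Riemann mapping theorem. Recently Astorg, Benini and Fagella
\cite[Theorem B]{ABF} gave a shorter proof that, for $\rho=1/8$, the
compact set $\calm_\la\cup\{\infty\}$ is connected and full; in their
coordinate $\mu/\la$ it is the \emph{Tandelbrot set}. This is the case
$\rho=1/8$ of Corollary~\ref{cellular} below. We have not compared their
argument with ours in detail, and claim no priority for any step the two
may share.

Our proof uses no quasiconformal maps and no result of \cite{CJK} or
\cite{ABF}, and it treats all $\rho$ at once. We keep the idea of the map
$E$ from \cite{GK,CJK}. We show that $E$ is proper of degree one, which
is the strategy of \cite{DH} and of Milnor \cite[\S4]{Mil2}. Our model is
the inner function of an exponential basin, which is well known; see
\cite{DG,ERS}. Three observations make the argument short.
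\begin{itemize}
\item By Schwarz's lemma the model preserves round disks. We define all
conjugacies on such disks, and extend them by an explicit formula.
\item The ratio $\la/\mu$ is a coordinate on the parameter sphere, and it
equals $0$, $1$, $\infty$ at the three punctures. So properness follows
from Koebe's compactness theorem, with no study of degenerations.
\item The zeros of $f_\la$ do not depend on $\la$. So one fiber of $E$
can be written down, and it is a single simple point.
\end{itemize}

An argument based on the topology of $\cals$ shows that
$\calm_\la\cup\{\infty\}$ is connected. The theorem says more, since
$\infty$ might be a cut point of this set. The same issue arises for the
exponential family, where Rempe and Schleicher resolved it \cite{RS}.
Here we settle it by surrounding $\infty$ with explicit curves.

The paper has two parts. Part 1 lists the classical facts we quote and
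the basic formulas for the family. In Part 2, Section~\ref{shift} proves
everything except that $\infty$ is not a cut point, and
Section~\ref{plane} proves that.

\part{Background}

\section{Basic Dynamics}

We write $\DD_r=\{|z|<r\}$ and $\DD=\DD_1$. Besides the contents of a
first course in conformal mapping, we use three standard facts.

\begin{itemize}
\item \emph{Fatou's theorem} \cite{Berg}. For a transcendental
meromorphic function, the immediate basin of an attracting cycle is a
proper subset of $\CC$ and contains a critical or asymptotic value.

\item \emph{Koenigs' theorem} \cite[\S8]{Mil1}. Let $f_\la$ be a
holomorphic family of maps fixing $0$ with multiplier $\rho$, where
$0<|\rho|<1$, and let $A_\la$ be the basin of $0$. The set
$\{(\la,z):z\in A_\la\}$ is open, and
$\phi_\la(z)=\lim\rho^{-n}f_\la^n(z)$ is holomorphic on it, with
$\phi_\la\circ f_\la=\rho\,\phi_\la$ and $\phi_\la'(0)=1$. Consequently
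$\phi_\la$ vanishes only at iterated preimages of $0$, and it has no
critical points if $f_\la$ has none.

\item \emph{Koebe's compactness theorem} (from the growth theorem
\cite[\S1.3]{Pom}). For $0<v<r$, the univalent maps $\chi:\DD_r\to\CC$
with $\chi(0)=0$ and $\chi(v)=1$ form a compact family.
\end{itemize}

\section{The Family and Its Parameter Plane}\label{sec:family}

Formula \eqref{family} can be rewritten in either of the forms
\begin{equation}\label{forms}
\frac1{f_\la(z)}=\frac1\la+\frac{2}{\rho(e^{2z}-1)}
=\frac1\la+\frac{\coth z-1}{\rho},
\qquad
e^{2z}=\frac{1-f_\la(z)/\mu}{1-f_\la(z)/\la}.
\end{equation}
Thus $f_\la$ is a M\"obius transformation applied to $e^{2z}$, and it is
a covering map $\CC\to\chat\setminus\{\la,\mu\}$. Its fibers are the
cosets of $\pi i\ZZ$. In particular $f_\la^{-1}(0)=\pi i\ZZ$ for every
$\la$.

We add the parameter $\la=\infty$, for which
$f_\infty(z)=\frac\rho2(e^{2z}-1)$ and $\mu=-\rho/2$. The family is then
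holomorphic over $\calp=\chat\setminus\{0,\rho/2\}$, and on $\calp$
\begin{equation}\label{ratio}
\mu\in\CC\setminus\{0\},\qquad \la/\mu=1-2\la/\rho .
\end{equation}
Let $A_\la\subset\CC$ be the basin of $0$. Put
\[
\mhat_\la=\calm_\la\cup\{\infty\}=\{\la\in\calp:\la\notin A_\la\},
\qquad \mhat_\mu=\calm_\mu\cup\{\rho/2\}.
\]

By Fatou's theorem $A_\la$ contains $\la$ or $\mu$, so $\calm_\la$,
$\calm_\mu$ and $\cals$ partition $\CC\setminus\{0,\rho/2\}$. The map
$I(\la)=-\mu$ is a M\"obius involution which fixes $0$ and exchanges
$\infty$ with $\rho/2$. By \eqref{forms}, $f_{I(\la)}(z)=-f_\la(-z)$, and
this conjugacy exchanges the roles of the asymptotic values. Hence $I$
preserves $\cals$ and exchanges the disjoint sets $\mhat_\la$ and
$\mhat_\mu$. This proves part (1) of the theorem.

\part{Structure of the $\la$-plane}

\section{Topology of the Shift Locus}\label{shift}

\subsection{The model map}

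The function $s/\sinh s$ decreases from $1$ to $0$ on $(0,\infty)$, so
there are unique $s>0$ and $|\omega|=1$ with $\rho=\omega s/\sinh s$. Set
\[
v=e^{-s},\qquad m(z)=-\frac{s\omega z}{1-\omega z},\qquad
g(z)=\frac{v-ve^{2m(z)}}{1-v^2e^{2m(z)}} .
\]
Since $m$ maps $\DD$ conformally onto $\{\Re \zeta<s/2\}$, the map $g$ is
a universal covering $\DD\to\DD\setminus\{v\}$. Its fibers are the sets
$m^{-1}(\zeta+\pi i\ZZ)$, and
\begin{equation}\label{model}
g(0)=0,\qquad g'(0)=\rho,\qquad
e^{2m(z)}=\frac{1-g(z)/v}{1-vg(z)} .
\end{equation}
Two universal coverings $\DD\to\DD\setminus\{v'\}$ that fix $0$ differ by
a rotation of the source. So every such covering with $0<v'<1$ is given
by the formulas above for some $s$ and $\omega$, and \emph{$g$ is the
only one with multiplier $\rho$}.

By Schwarz's lemma, $|g(z)|<|z|$ for $z\ne0$. The zeros of $g$ are the
points $p_k=m^{-1}(\pi ik)$. For $k\neq0$ we have
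$|p_k|^{-2}=1+s^2/(\pi k)^2<e^{2s}$, that is, $|p_k|>v$. Hence the orbit
of $v$ never hits $0$, and the Koenigs function $\phi$ of $g$ satisfies
$\phi(v)\ne0$.

\subsection{Charts}

\begin{definition}
Let $\la\in\calp$ and $v<r\le1$. A \emph{chart of radius $r$} for $\la$
is a univalent map $\psi:\DD_r\to\CC$ with
\[
\psi(0)=0,\qquad\psi(v)=\mu,\qquad f_\la\circ\psi=\psi\circ g .
\]
We denote by $\calk_r$ the set of $\la\in\calp$ that have a chart of
radius $r$ omitting the value $\la$.
\end{definition}

The sets $\calk_r$ decrease as $r$ increases. A chart takes its values in
$A_\la$, and letting $n\to\infty$ in
$\rho^{-n}f_\la^n\circ\psi=\rho^{-n}\psi\circ g^n$ gives
$\phi_\la\circ\psi=\psi'(0)\phi$. Evaluating at $v$, we find
\begin{equation}\label{koenigs}
\phi_\la(\psi(z))=c(\la)\phi(z),\qquad c(\la)=\phi_\la(\mu)/\phi(v).
\end{equation}
This determines $\psi$ near $0$. So any two charts for $\la$ agree where
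both are defined, and we write $\psi_\la$ for all of them.

\begin{lemma}[Stability]\label{stable}
Suppose $\la_0$ has a chart of radius $r$, and let $v<r'<r$. Then every
$\la$ near $\la_0$ has a chart of radius $r'$, and $\psi_\la(z)$ is
holomorphic in $(\la,z)$.
\end{lemma}

\begin{proof}
Fix $r''\in(r',r)$. The function $\phi_{\la_0}$ has no critical points,
and $\overline{\DD}_{r''}$ is compact. By the implicit function theorem
there is $\epsilon>0$ such that, for $\la$ near $\la_0$ and $|z|\le r''$,
the equation $\phi_\la(w)=c(\la)\phi(z)$ has exactly one solution
$w=\psi_\la(z)$ within $\epsilon$ of $\psi_{\la_0}(z)$. This solution is
holomorphic in $(\la,z)$. The points $0$, $\mu$ and $f_\la(\psi_\la(z))$
solve the equations belonging to $0$, $v$ and $g(z)$ respectively. For
$\la$ near $\la_0$, uniqueness therefore gives the three identities in
the definition, and $\psi_\la$ is univalent on $\DD_{r'}$ by Hurwitz's
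theorem.
\end{proof}

\begin{lemma}[Extension]\label{extend}
If $\la\in\calk_r$, then $\psi_\la$ extends to a conformal map of
$g^{-1}(\DD_r)$ onto $f_\la^{-1}(\psi_\la(\DD_r))$. The extension
satisfies $f_\la\circ\psi_\la=\psi_\la\circ g$ and
$\psi_\la(p_k)=\pi ik$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\la$. It omits $\la$, and takes the value $\mu$ just
once, at $v$. Hence there is a holomorphic $h$ on $\DD_r$ with $h(0)=0$
and
\[
\frac{1-\psi(w)/\mu}{1-\psi(w)/\la}=\frac{1-w/v}{1-vw}\,e^{2h(w)} .
\]
Define $\tilde\psi=m+h\circ g$ on $g^{-1}(\DD_r)$. Putting $w=g(z)$ and
using \eqref{model} and \eqref{forms}, we get
$f_\la\circ\tilde\psi=\psi\circ g$. On $\DD_r$ the difference
$\tilde\psi-\psi$ thus takes values in $\pi i\ZZ$. It vanishes at $0$, so
it vanishes identically. On the fiber $g^{-1}(w)$, where
$w\in\DD_r\setminus\{v\}$, we have $\tilde\psi=m+h(w)$. This maps the
fiber bijectively onto a coset of $\pi i\ZZ$, which must be
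$f_\la^{-1}(\psi(w))$. Since $\psi$ is injective and $f_\la$ omits $\mu$,
the map $\tilde\psi$ is a bijection onto $f_\la^{-1}(\psi(\DD_r))$.
Finally, $\tilde\psi(p_k)=m(p_k)+h(0)=\pi ik$.
\end{proof}

\begin{lemma}[Compactness]\label{compact}
Each $\calk_r$ is compact.
\end{lemma}

\begin{proof}
Let $\la_j\in\calk_r$ converge to $\la\in\chat$. The univalent maps
$\chi_j=\psi_{\la_j}/\mu_j$ send $0$ to $0$ and $v$ to $1$, so a
subsequence converges to a univalent map $\chi$ on $\DD_r$. By
\eqref{ratio}, $\chi_j$ omits $1-2\la_j/\rho$. By Hurwitz's theorem,
$\chi$ omits $1-2\la/\rho$. This number is therefore neither $0$ nor $1$,
which means that $\la\in\calp$. Then $\mu\chi$ is a chart for $\la$ that
omits $\la$.
\end{proof}

\begin{lemma}\label{K1}
We have $\calk_1=\mhat_\la$, and $A_\la=\psi_\la(\DD)$ for $\la$ in this
set.
\end{lemma}

\begin{proof}
If $\la\in\calk_1$, Lemma~\ref{extend} shows that $\psi_\la(\DD)$ is a
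backward invariant neighborhood of $0$. So it is all of $A_\la$, and
$\la\notin A_\la$.

Conversely, suppose $\la\notin A_\la$. Let $U_0$ be a small disk about
$0$, and let $U_{n+1}$ be the component of $f_\la^{-1}(U_n)$ containing
$U_n$. The preimage of a simply connected plane domain under the
exponential has simply connected components. As $\la\notin U_n$, the
second formula in \eqref{forms} shows inductively that every $U_n$ is
simply connected. So is their union $U$, the immediate basin of $0$. By
Fatou's theorem, $\mu\in U\neq\CC$. Since $U$ is a component of
$f_\la^{-1}(U)$, the map $f_\la:U\to U\setminus\{\mu\}$ is a universal
covering. Choose the Riemann map $\psi:\DD\to U$ with $\psi(0)=0$ and
$\psi^{-1}(\mu)>0$. By the uniqueness of the model,
$\psi^{-1}\circ f_\la\circ\psi=g$ and $\psi^{-1}(\mu)=v$. Thus
$\la\in\calk_1$.
\end{proof}

\subsection{The map $E$}

Let $\calv=\bigcup_{r>v}\calk_r$. Since charts are unique, each
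$\la\in\calv$ has a largest radius $r(\la)$ with $\la\in\calk_{r(\la)}$.
Suppose $r=r(\la)<1$. Then $g^{-1}(\DD_r)$ contains $\overline{\DD}_r$,
so Lemma~\ref{extend} provides a chart of larger radius. By maximality
this chart takes the value $\la$, and we define
\[
E(\la)=\psi_\la^{-1}(\la).
\]
Conversely, if a chart for $\la$ takes the value $\la$ at a point $p$
with $|p|>v$, then $\la\in\calv$, $r(\la)=|p|$ and $E(\la)=p$. In
particular $|E|=r(\cdot)$ on $\calv\setminus\mhat_\la$.

\begin{thm}\label{E}
The set $\calv$ is open, the function $r(\cdot)$ is continuous on it, and
\[
E:\calv\setminus\mhat_\la\longrightarrow\{v<|p|<1\}
\]
is a conformal isomorphism.
\end{thm}

\begin{proof}
Let $\la_0\in\calv\setminus\mhat_\la$. By Lemma~\ref{stable} and the
implicit function theorem, the equation $\psi_\la(p)=\la$ has a
holomorphic solution $p(\la)$ near $\la_0$ with $p(\la_0)=E(\la_0)$. So
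$\calv\setminus\mhat_\la$ is open and $E$ is holomorphic. If instead
$\la_0\in\mhat_\la$ and $v<r<1$, then $\la_0$ lies outside the compact
set $\psi_{\la_0}(\overline{\DD}_r)$. By Lemma~\ref{stable}, a
neighborhood of $\la_0$ lies in $\calk_r$. Hence $\calv$ is open and
$r(\cdot)$ is continuous.

The preimage under $E$ of an annulus $\{r_1\le|p|\le r_2\}$, with
$v<r_1\le r_2<1$, is a closed subset of the compact set $\calk_{r_1}$. So
$E$ is proper. Its domain is not empty, for otherwise $\mhat_\la$ would
be an open and closed subset of $\chat$ containing $\infty$ but not $0$.
Therefore $E$ takes every value the same number $d\geq1$ of times,
counted with multiplicity.

We compute $d$ at the value $p_1$. If $E(\la)=p_1$, then
$\la=\psi_\la(p_1)=\pi i$ by Lemma~\ref{extend}. So this fiber is the one
point $\pi i$. For $\la$ near $\pi i$, the point $\psi_\la(p_1)$ is a
zero of $f_\la$ and varies continuously, so it is constant.
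Differentiating $\psi_\la(E(\la))=\la$ at $\la=\pi i$ now gives
$\psi_{\pi i}'(p_1)E'(\pi i)=1$. Thus $E'(\pi i)\ne0$, and $d=1$.
\end{proof}

\subsection{The annulus}

\begin{cor}\label{cellular}
The sets $\mhat_\la$ and $\mhat_\mu$ are compact, connected and full, and
each has more than one point. Parts (3) and (4) of the Main Structure
Theorem hold.
\end{cor}

\begin{proof}
Let $v<r<1$. By Theorem~\ref{E}, the compact set $\calk_r$ contains the
Jordan curve $E^{-1}(\{|p|=r\})$, and its boundary lies in that curve.
The curve avoids $0$ and $\infty$, and $\calk_r$ contains $\infty$ but
not $0$. So $\calk_r$ is a closed Jordan domain. The nested intersection
$\mhat_\la=\bigcap_{r<1}\calk_r$ is therefore compact and connected, with
connected complement. If it were a single point, $E$ would extend across
that point with modulus $1$ there, contrary to the maximum principle. The
involution $I$ carries these statements to $\mhat_\mu$.

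For $r$ near $1$, the closed Jordan domains $\calk_r$ and $I(\calk_r)$
are disjoint, so their union has connected complement. These complements
increase to
\[
\cals\cup\{0\}=\chat\setminus(\mhat_\la\cup\mhat_\mu).
\]
This set is thus a domain with exactly two complementary components,
neither of them a point. Such a domain is conformally an annulus of
finite modulus, which is (3).

For large $k$, the parameter $\la=\pi ik$ lies outside $\mhat_\mu$ and
satisfies $f_\la(\la)=0$. So it belongs to $\cals$. The points
$I(\pi ik)\in\cals$ converge to $\rho/2$, which is (4).
\end{proof}

The complements of $\calm_\la$ and $\calm_\mu$ are obtained from those of
$\mhat_\la$ and $\mhat_\mu$ by adding one boundary point. Hence
$\calm_\la$ and $\calm_\mu$ are full.

\section{Connectedness of $\calm_\la$ and $\calm_\mu$}\label{plane}

It remains to show that $\calm_\la$ is connected without the point
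$\infty$. Since $\mhat_\mu$ is bounded, every parameter of large modulus
lies in $\cals$ or in $\calm_\la$. We build a large loop out of one path
in each of these two sets.

\subsection{Cycles of periods one and two}

For $\Re z>0$ and $0\le t<\infty$, define $\Lambda(z,t)$ by
\[
\frac1{\Lambda(z,t)}=\frac1z-\frac2{\rho(e^{2z+2t}-1)},
\]
and extend it continuously by $\Lambda(z,\infty)=z$. By \eqref{forms},
$\la=\Lambda(z,t)$ is the parameter for which $f_\la(z+t)=z$.

\begin{lemma}\label{cycles}
Let $\Re z>0$, with $|z|$ large. Suppose that either
\begin{enumerate}
\item[(a)] $t=0$ and $|\rho\sinh^2z|>|z|^2$, or
\item[(b)] $0<t<\infty$ and
$\rho\,t\sinh z\sinh(z+t)=-z(z+t)\sinh t$.
\end{enumerate}
Then $\la=\Lambda(z,t)$ satisfies $|\la-z|\le2$ and belongs to
$\calm_\la$.
\end{lemma}

\begin{proof}
In both cases $|\rho\sinh z\sinh(z+t)|\ge|z|^2$. Also
\[
|e^{2z+2t}-1|=2|e^{z+t}\sinh(z+t)|\ge2|\sinh z\sinh(z+t)| .
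\]
Hence $|1/\la-1/z|\le|z|^{-2}$, and so $|\la-z|\le2$.

Differentiating \eqref{forms} gives
$f_\la'(z)=f_\la(z)^2/(\rho\sinh^2z)$. In case (a), $z$ is therefore an
attracting fixed point. In case (b),
\[
\frac1{f_\la(z)}-\frac1z=\frac{\coth z-\coth(z+t)}\rho
=\frac{\sinh t}{\rho\sinh z\sinh(z+t)}=\frac1{z+t}-\frac1z .
\]
So $\{z,z+t\}$ is a cycle, and its multiplier is
\[
\left(\frac{z(z+t)}{\rho\sinh z\sinh(z+t)}\right)^2
=\left(\frac t{\sinh t}\right)^2<1 .
\]
In both cases Fatou's theorem gives $\la\notin\cals$. As $|\la|$ is
large, $\la\in\calm_\la$.
\end{proof}

\subsection{Loops around infinity}

\begin{prop}\label{loop}
For every large integer $n$ there is a closed curve $\Gamma\subset\CC$
that winds once around each point of $\DD_{n-2}$ and meets $\calm_\la$ in
a connected set.
\end{prop}

\begin{proof}
As $\Re z\to-\infty$ and $\la\to\infty$, the value $f_\la(z)$ tends to
$-\rho/2\in A_\infty$. So we can fix $C\ge100$ such that the half plane
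$H=\{\Re z\le-C\}$ lies in $A_\la$ for all $\la\in\calp$ near $\infty$.
In particular, parameters of large modulus in $H$ belong to $\cals$.

\smallskip\noindent\emph{Step 1: a path of solutions.}
Consider the equation
\begin{equation}\label{N}
e^{2z}=1-2N(z)/\rho ,
\end{equation}
where $N$ is one of the functions
\[
N_t(z)=\frac{z(a+bz)}{1-e^{-2z-2t}}\quad(0\le t\le\infty),
\qquad
N^x(z)=\Big(\frac1x+\frac1z\Big)^{-1}\quad(C\le x\le\infty).
\]
Here $a=1-e^{-2t}$ and $b=a/t$, extended continuously to $t=0$ and
$t=\infty$. Since $N_\infty(z)=N^\infty(z)=z$, these functions form one
continuous family over a compact interval. Equation \eqref{N} has the
following meanings.
\begin{itemize}
\item For $N_t$ with $0<t<\infty$, it is the equation in
Lemma~\ref{cycles}(b), because
$4\sinh z\sinh(z+t)=e^t(e^{2z}-1)(1-e^{-2z-2t})$.
\item For $N_0$, it says that $\rho\sinh^2z=-z^2$.
\item For $N^x$ with $x<\infty$, it says by \eqref{forms} that the
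parameter $\la=z$ satisfies $f_\la(\la)=-x$.
\end{itemize}

Choose a sign, and let $Q_\pm=\{1<\Re z<n,\ |\Im z\mp\pi n|<n\}$. On this
rectangle $2n<|z|<5n$. We have $0\le a\le1$, $0\le b\le2$ and $a+b\ge1$,
so $\Re(a+bz)\ge1$. Hence, for large $n$ and uniformly in the family,
\[
C/2\le|N(z)|=O(n^2)\qquad\text{on }Q_\pm .
\]
Each of $z$, $a+bz$, $1-e^{-2z-2t}$ and $1/x+1/z$ has positive real part.
Their principal logarithms define a branch of $\log N$ that is continuous
in the family and has bounded imaginary part. Put
\[
T(z)=\pm\pi in+\tfrac12\Big(\Log(-2/\rho)+\log N(z)
+\Log\big(1-\rho/(2N(z))\big)\Big).
\]
Then $e^{2T}=1-2N/\rho$, so $2\le\Re T=O(\log n)$, while
$\Im T=\pm\pi n+O(1)$. For large $n$, all the maps $T$ therefore send
$Q_\pm$ into one compact subset of $Q_\pm$. By the Schwarz--Pick lemma
they are uniform contractions of its hyperbolic metric. Their fixed
points form a continuous path of solutions of \eqref{N} in $Q_\pm$. We
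denote these solutions by $z_\pm(t)$ for $N_t$ and by $z_\pm^x$ for
$N^x$; thus $z_\pm(\infty)=z_\pm^\infty$.

\smallskip\noindent\emph{Step 2: the path in $\calm_\la$.}
By Lemma~\ref{cycles}(b), and because $\calm_\la$ is closed in $\CC$, the
path $\Lambda(z_\pm(t),t)$, $0\le t\le\infty$, lies in $\calm_\la$. It
joins $\Lambda(z_\pm(0),0)$ to $z_\pm^\infty$.

Now let $z$ move from $z_+(0)$ horizontally to the line $\Re z=n$, then
down this line, and then horizontally to $z_-(0)$. At both ends
$|\rho\sinh^2z|=|z|^2$. Along the horizontal segments $|(\sinh z)/z|$
increases strictly with $\Re z$, since
\[
\Re(\coth z-1/z)\ge\tanh1-1/(2n)>0 .
\]
On the vertical segment $|\sinh z|\ge\sinh n$ and $|z|<5n$. So
Lemma~\ref{cycles}(a) applies everywhere between the ends, and
$\Lambda(z,0)$ stays in $\calm_\la$. Altogether we have joined
$z_+^\infty$ to $z_-^\infty$ inside $\calm_\la$.

\smallskip\noindent\emph{Step 3: the path in $\cals$.}
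For $C\le x<\infty$, the parameter $\la=z_\pm^x$ satisfies
$f_\la(\la)=-x\in H$, so it lies in $\cals$. The formula for $T$ shows
that, as $n\to\infty$, the points $z_\pm^C\mp\pi in$ converge to a point
$\zeta$ with $e^{2\zeta}=1-2C/\rho$. Then $f_\infty(\zeta)=-C$, so
$\zeta\in A_\infty$.

By Lemma~\ref{K1}, $A_\infty$ is connected. Choose a compact path
connected set $X\subset A_\infty$ that contains $-C$ and a neighborhood
of $\zeta$. For $\la$ near $\infty$ we have $X\subset A_\la$, and $A_\la$
is invariant under translation by $\pi i$. Hence $X\pm\pi in\subset\cals$
for large $n$. We can therefore continue inside $\cals$ from $z_\pm^C$ to
$-C\pm\pi in$, and then horizontally, in $H$, to $-n\pm\pi in$. We join
the last two points by a vertical segment, which also lies in $\cals$.

\smallskip
The paths of Steps 2 and 3 form a closed curve $\Gamma$, and
$\Gamma\cap\calm_\la$ is the path of Step 2. By the estimate
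$|\la-z|\le2$, the curve consists of four consecutive arcs lying in the
half planes $\Re\la\ge n-2$, $\Im\la\ge n$, $\Re\la\le-n$ and
$\Im\la\le-n$. So it winds once around each point of $\DD_{n-2}$.
\end{proof}

\begin{thm}
The sets $\calm_\la$ and $\calm_\mu$ are connected.
\end{thm}

\begin{proof}
Suppose $\calm_\la$ is the disjoint union of nonempty closed sets $M'$
and $M''$. Choose $n$ so large that both meet $\DD_{n-2}$, and let
$\Gamma$ be as in Proposition~\ref{loop}. The connected set
$\Gamma\cap\calm_\la$ lies in one of them, say $M'$. The points of $M''$
about which $\Gamma$ has nonzero winding number then form a nonempty
compact set. This set is open in $\mhat_\la$ and does not contain
$\infty$, which contradicts Corollary~\ref{cellular}. So $\calm_\la$ is
connected, and so is $\calm_\mu=I(\calm_\la)$.
\end{proof}

This proves part (2) and completes the proof of the Main Structure
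Theorem.

\section{Concluding Remarks}

The paper \cite{CJK} also labels the virtual cycle parameters and proves
transversality at them. Those are separate results, which we have neither
used nor reproved. We end with two questions.
\begin{itemize}
\item Theorem~\ref{E} uniformizes a collar of $\mhat_\la$ by an annulus
of modulus $s/(2\pi)$, where $s/\sinh s=|\rho|$. How does the modulus of
the whole annulus $\cals\cup\{0\}$ depend on $\rho$?
\item Can charts on round disks be used in the same way for slices of
families with more than two asymptotic values?
\end{itemize}

\end{document}
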